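\documentclass[12pt]{amsart}
\usepackage{amssymb}

\def\Ker{\operatorname{Ker}}
\def\Im{\operatorname{Im}}
\def\L{\operatorname{L}}
\def\N{\operatorname{N}}
\def\gp{\operatorname{gp}}
\def\conv{\operatorname{conv}}
\def\codim{\operatorname{codim}}
\def\het{\operatorname{ht}}
\def\ini{\operatorname{in}}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\pp{{\mathfrak p}}
\let\epsilon=\varepsilon
\let\phi=\varphi
\let\theta=\vartheta

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\begin{document}

\title{Bases of polytopal linear retractions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 13F20, 14M25; Secondary 52B20}
\keywords{Polytopal algebra, retract, initial ideal, Newton polytope}

\begin{abstract}
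Bruns and Gubeladze proved that every codimension $1$ retraction of the algebra
of a lattice polygon has a base and is tame. We give a short proof by means of
initial ideals and the factorization of Laurent polynomials.

The argument works in every dimension and over every field. It therefore also
proves their two conjectures: graded retracts of polytopal algebras are
polytopal, and all codimension $1$ retractions are tame.
\end{abstract}

\maketitle

\section{Introduction}

A lattice polytope $P$ and a field $k$ determine the {\em polytopal algebra}
$k[P]$. It has one generator of degree $1$ for each lattice point of $P$, and its
relations record the affine dependencies among these points. Unit simplices give
polynomial rings, so the graded homomorphisms of polytopal algebras include the
linear maps of vector spaces. The counterpart of a linear projection is a {\em
retraction}, that is, a graded $k$-algebra endomorphism $h$ of $k[P]$ with
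$h^2=h$. Its {\em codimension} is $\dim k[P]-\dim\Im(h)$.

Bruns and Gubeladze \cite{BG2} proposed the following description of retractions.
\medskip

\noindent{\bf Conjecture A.} {\em For every retraction $h$, the algebra $\Im(h)$
is polytopal.}
\medskip

\noindent{\bf Conjecture B.} {\em Every retraction of codimension $1$ is tame: up
to conjugation, it factors through the projection onto a facet or through the
contraction of a lattice segmental fibration.}
\medskip

They call a lattice polytope $Q=H\cap P$, where $H$ is an affine subspace, a {\em
base} of $h$ if $h$ maps $k[Q]$ isomorphically onto $\Im(h)$. Equivalently,
$$
k[P]=k[Q]\oplus\Ker(h).
$$
Their paper culminates in the theorem that, for a polygon $P$ and an
algebraically closed field, every codimension $1$ retraction has a base and is
tame \cite[Theorem 8.1]{BG2}. The proof first determines $\Im(h)$, using divisor
class groups, the Jacobian of a curve, Veronese subalgebras and the automorphism
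theorem of \cite{BG1}. It then finds a base through the theory of segmentonomial
ideals and a case analysis of Newton polygons. We know of no other proof. The
theorem is taken up again in \cite{BG3,Er}. Epstein and Nguyen \cite{EN} proved
the analogue of Conjecture A for Stanley--Reisner rings, and they record the
conjecture itself as open.

Our proof needs none of the tools just listed, and no assumption on $\dim P$ or
on $k$. We show:
\begin{itemize}
\item[(1)] Every retraction has a base. In particular, Conjecture A holds
(Theorem \ref{base}).
\item[(2)] Every retraction of codimension $1$ is tame, and the conjugating
automorphism is toric or a product of elementary automorphisms. In particular,
Conjecture B holds (Theorem \ref{main}).
\end{itemize}
The case $\dim P=2$ of Theorem \ref{main} is \cite[Theorem 8.1]{BG2}.

The idea is to keep the image of $h$ fixed and to degenerate the kernel. A prime
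divisor of the image defines a weight $\omega$ on the monomials, and one of the
initial ideals of $\Ker(h)$ with respect to $\omega$ and $-\omega$ is again
complementary to the image (Proposition \ref{degen}). After finitely many steps
the kernel either contains a monomial, and we pass to a face, or it is binomial,
and a base can be read off from a prime factorization.

Several ideas come from \cite{BG2}. These are the reduction to a face (proof of
Theorem 2.2 there), the passage from a set of lattice points to a cross section
(Lemma 7.1), and the use of Newton polytopes of factors (Proposition 8.2). Our
Propositions \ref{interior} and \ref{facet} are Theorems 7.2 and 7.3 there. We
follow the same plan for them, but a closed formula for the retraction replaces
the study of Minkowski summands of pyramids. All of this is proved below; only
textbook facts are quoted.
\bigskip

\noindent{\em Conventions and terminology.}\enspace
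The field $k$ is arbitrary. We identify a lattice polytope $P\subset\RR^n$ with
$P\times\{1\}\subset\RR^{n+1}$, call the last coordinate the {\em degree}, and
put $\L_P=P\cap\ZZ^{n+1}$. A subset $X\subset\L_P$ generates a monoid $S_X$. For
$X=\L_P$ we write $S_P$, and $k[P]=k[S_P]$. The empty polytope is allowed, with
$k[\emptyset]=k$. Every rational point of $\conv(X)$ has a positive integral
multiple in $S_X$.

Let $M=\gp(S_P)$ be the group generated by $S_P$. Then $k[P]$ lies in the Laurent
polynomial ring $k[M]$. Its basis elements $x^m$, $m\in M$, are called {\em
terms}, and their nonzero scalar multiples {\em monomials}. The ring $k[M]$ is
factorial, hence normal, and its units are the monomials. The Newton polytope
$\N(f)$ of a nonzero $f\in k[M]$ is the convex hull of the exponents occurring in
$f$. One has $\N(fg)=\N(f)+\N(g)$.

For a face $F$ of $P$, the homomorphism $\pi_F:k[P]\to k[F]$ fixes $x^m$ for
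$m\in\L_F$. Its kernel is generated by the $x^m$ with $m\in\L_P\setminus F$.

If $h$ is a retraction, then $\Ker(h)$ is prime and $k[P]=\Im(h)\oplus\Ker(h)$.
Conversely, if $k[P]=A\oplus I$ for a graded subalgebra $A$ and a graded ideal
$I$, then the projection onto $A$ along $I$ is a retraction.

\section{Existence of bases}

Throughout this section $h$ is a retraction of $k[P]$, $A=\Im(h)$ and
$I=\Ker(h)$.

\begin{theorem}\label{base}
Every retraction of a polytopal algebra has a base. In particular, its image is a
polytopal algebra.
\end{theorem}

We use initial ideals and valuations. A {\em weight} is a homomorphism
$\omega:M\to\ZZ$. It decomposes each $f\in k[P]$ as $f=\sum f_i$, where $f_i$
collects the terms of weight $i$. For a graded ideal $I$, let $\ini_\omega(I)$ be
the span of the lowest nonzero components of the nonzero elements of $I$. It has
three elementary properties.
\begin{itemize}
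\item[(I1)] It is an ideal, homogeneous for $\omega$ and for every weight for
which $I$ is homogeneous. In particular, it is graded.
\item[(I2)] It has the same Hilbert function as $I$.
\item[(I3)] If $V$ is spanned by terms and $k[P]=V\oplus\ini_\omega(I)$, then
$k[P]=V\oplus I$.
\end{itemize}
Indeed, (I1) holds because the decomposition by $\omega$ is compatible with
multiplication by terms and with the decomposition by any other weight. In each
degree $\ini_\omega(I)$ is the associated graded space of $I$ for the filtration
by $\omega$, which gives (I2). The lowest component of a nonzero element of
$V\cap I$ would lie in $V\cap\ini_\omega(I)$, so (I3) follows from (I2).

Next, $A$ is a finitely generated domain over $k$. Let $K$ be its field of
fractions and $\bar A$ its normalization. Let $\mathcal V$ be the set of discrete
valuations $v:K^*\to\ZZ$ given by the height $1$ primes of $\bar A$, and put
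$v(0)=\infty$. We need two facts.
\begin{itemize}
\item[(V1)] For $v\in\mathcal V$, the prime ideal $\{a\in A\mid v(a)>0\}$ has
height $1$.
\item[(V2)] If $a\in K^*$ and $v(a)=0$ for all $v\in\mathcal V$, then $a\in k^*$.
\end{itemize}
The first follows from the finiteness of $\bar A$ over $A$ and the dimension
formula for affine domains \cite[Chapter 13]{Ei}. In the second, $a$ is a unit of
$\bar A$, because a normal noetherian domain is the intersection of its
localizations at height $1$ primes \cite[Chapter 11]{Ei}. But $\bar A$ lies in
the normalization $k[M\cap\RR_+P]$ of $k[P]$. This is a positively graded domain
with degree $0$ part $k$, so its units are constant.

If $I$ contains no term, then $h$ extends to a homomorphism $h:k[M]\to K$, and
every $v\in\mathcal V$ defines a weight
$$
\omega_v(m)=v(h(x^m)),
$$
which is nonnegative on $S_P$. The heart of the proof is the following
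alternative.

\begin{proposition}\label{degen}
Suppose that $I$ contains no term. Let $v\in\mathcal V$ and $\omega=\omega_v$.
Then
$$
k[P]=A\oplus\ini_{-\omega}(I)\qquad\text{or}\qquad k[P]=A\oplus\ini_{\omega}(I).
$$
\end{proposition}

\begin{proof}
Decompose $f\in k[P]$ as $f=\sum_{i\ge0}f_i$ according to $\omega$. Then
$v(h(f_i))\ge i$. Let $t$ be a uniformizer and $\kappa$ the residue field of $v$.
We have ring homomorphisms into domains
\begin{align*}
\phi&:k[P]\to A,&\phi(f)&=h(f_0),\\
\psi&:k[P]\to\kappa[T],&\psi(f)&=\sum_i\overline{h(f_i)/t^i}\;T^i.
\end{align*}
Note that $\psi(f)=0$ if and only if $v(h(f_i))>i$ for all $i$.

Let $0\ne f\in I$. Its highest component either has positive weight or equals
$f$, so it lies in $\Ker(\phi)$. Its lowest component $f_j$ satisfies
$h(f_j)=-\sum_{i>j}h(f_i)$, so it lies in $\Ker(\psi)$. Thus
$$
\ini_{-\omega}(I)\subset\Ker(\phi),\qquad\ini_\omega(I)\subset\Ker(\psi).
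$$
By (I2) it suffices to show that $\phi$ or $\psi$ is injective on $A$.

Put $\pp=\{a\in A\mid v(a)>0\}$. Every $a\in A$ satisfies
\begin{equation}\label{sum}
a=h(a)=h(a_0)+h(a_1)+h(a_2)+\cdots.
\end{equation}
If $\phi(a)=0$ or $\psi(a)=0$, then $v(h(a_0))>0$, and so $a\in\pp$. Hence
$A\cap\Ker(\phi)$ and $A\cap\Ker(\psi)$ are prime ideals contained in $\pp$.
Assume that both are nonzero. By (V1), both are then equal to $\pp$.

Choose $a\in\pp$ with $e=v(a)$ minimal. We have $h(a_0)=0$, since $\phi(a)=0$.
For $0<i<e$ we have $a_i=0$, since the weight of a term of $k[P]$ is the value of
an element of $A$. For $i\ge e$ we have $v(h(a_i))>e$, since $\psi(a)=0$. Now
\eqref{sum} gives $v(a)>e$, a contradiction.
\end{proof}

\begin{example}
Both signs are needed. Take $I=(Z-X-Y)\subset k[X,Y,Z]$, and let $v$ be the order
of vanishing along $h(X)=0$. Then $X,Y,Z$ have weights $1,0,0$, so that
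$\ini_{-\omega}(I)=(X)$ and $\ini_\omega(I)=(Z-Y)$. Only the first ideal is
complementary to $A=k[Y,Z]$, and only the second to $A=k[X,Y]$.
\end{example}

The next proposition treats the case in which none of these degenerations changes
$I$.

\begin{proposition}\label{stable}
Suppose that $I$ contains no term and is homogeneous for all $\omega_v$,
$v\in\mathcal V$. Then $k[P]=k[S_X]\oplus I$ for some $X\subset\L_P$.
\end{proposition}

\begin{proof}
Put $M_0=\bigcap_v\Ker(\omega_v)$. The group $M/M_0$ is torsion free, so $M_0$ is
a direct summand of $M$. By (V2), $u\mapsto h(x^u)$ is a homomorphism
$M_0\to k^*$. Extend it to $\chi:M\to k^*$ and define a homomorphism of Laurent
polynomial rings
$$
\sigma:k[M]\to k[M/M_0],\qquad\sigma(x^m)=\chi(m)\,y^{m+M_0}.
$$
If $f=x^m\sum_{u\in M_0}c_ux^u$ has all its exponents in one coset of $M_0$, then
$$
h(f)=c\,h(x^m),\qquad\sigma(f)=c\,\sigma(x^m),\qquad\text{where }
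c=\sum c_u\chi(u).
$$
Both $I$ (by hypothesis) and $k[P]\cap\Ker(\sigma)$ are spanned by elements of
this form. Therefore
\begin{equation}\label{kernel}
I=k[P]\cap\Ker(\sigma).
\end{equation}
In particular, $\sigma(h(x^m))=\sigma(x^m)$ for all $m\in S_P$.

Let $p$ be a prime element of $k[M]$ dividing some $h(x^m)$, $m\in S_P$. Then
$\sigma(p)$ divides the unit $\sigma(x^m)$, so it is a monomial. Its exponent is
the coset of some exponent $u$ occurring in $p$. Replacing $p$ by $x^{-u}p$, we
obtain
$$
\sigma(p)\in k^*\qquad\text{and}\qquad0\in\N(p).
$$
Fix one such representative $p$ in each class of associated primes that occurs.
We then have unique factorizations
$$
h(x^m)=b_m\,x^{\theta(m)}\prod_pp^{e_p(m)},\qquad m\in S_P,
$$
with $b_m\in k^*$, $\theta(m)\in M$ and $e_p(m)\ge0$. By uniqueness $\theta$ is
additive. For $m\in\L_P$,
$$
\theta(m)\in\theta(m)+\sum_pe_p(m)\N(p)=\N(h(x^m))\subset P.
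$$
So $X=\theta(\L_P)$ is a subset of $\L_P$, and $S_X=\theta(S_P)$.

Applying $\sigma$ to the factorization gives $\theta(m)\equiv m$ modulo $M_0$.
Moreover, if $m\equiv m'$, then $h(x^m)$ and $h(x^{m'})$ differ by a constant
factor, so $\theta(m)=\theta(m')$. Hence $S_X$ has exactly one element in each
coset that meets $S_P$. This means that $\sigma$ maps $k[S_X]$ bijectively onto
$\sigma(k[P])$, and \eqref{kernel} finishes the proof.
\end{proof}

For kernels that contain a term we use a standard observation.

\begin{lemma}\label{face}
{\rm(a)} Let $X\subset\L_P$, and let $F$ be the smallest face of $P$ containing
$X$. Then every $x^m$, $m\in\L_F$, divides in $k[P]$ some term of $k[S_X]$.

{\rm(b)} If a prime ideal $I\subset k[P]$ contains a term, then
$\{m\in\L_P\mid x^m\notin I\}=\L_F$ for a face $F\ne P$, possibly empty. In
particular, $\Ker(\pi_F)\subset I$.
\end{lemma}

\begin{proof}
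(a) We may assume $X\neq\emptyset$. The barycenter $b$ of $X$ lies in the
relative interior of $F$. So $b'=b+\delta(b-m)\in F$ for a small rational
$\delta>0$. For a sufficiently divisible integer $c>0$ we have $c\delta\in\ZZ$,
$cb'\in S_P$ and $c\delta m+cb'=c(1+\delta)b\in S_X$.

(b) Apply (a) to $X=\{m\in\L_P\mid x^m\notin I\}$. As $I$ is prime, $X\ne\L_P$
and no term of $k[S_X]$ lies in $I$. Hence $X=\L_F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{base}]
We first show that
\begin{equation}\label{claim}
k[P]=k[S_X]\oplus I\qquad\text{for some }X\subset\L_P.
\end{equation}
The weights for which $I$ is homogeneous form a group $\Omega(I)$ of rank at most
$\dim P+1$. We use induction on $\dim P$, the case $P=\emptyset$ being trivial,
and for fixed $P$ descending induction on the rank of $\Omega(I)$.

Suppose that $I$ contains a term, and take $F$ from Lemma \ref{face}(b). Passing
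to the quotient by $\Ker(\pi_F)\subset I$ gives
$k[F]=\pi_F(A)\oplus\pi_F(I)$. By induction $k[F]=k[S_X]\oplus\pi_F(I)$ for some
$X\subset\L_F$, and \eqref{claim} follows.

Suppose that $I$ contains no term. By Proposition \ref{stable} we may assume that
$\omega_v\notin\Omega(I)$ for some $v\in\mathcal V$. Then no nonzero multiple of
$\omega_v$ lies in $\Omega(I)$ either. By Proposition \ref{degen}, one of the
ideals $J=\ini_{\pm\omega_v}(I)$ is the kernel of a retraction of $k[P]$. By
(I1), $\Omega(J)$ contains $\Omega(I)$ and $\omega_v$, so it has larger rank than
$\Omega(I)$. Thus \eqref{claim} holds for $J$, and by (I3) it holds for $I$.

It remains to see that $X$ comes from a cross section. Let $H$ be the affine hull
of $X$, $Q=H\cap P$ and $S'=S_P\cap\RR X$. The domain $k[S']$ is algebraic over
$k[S_X]$, so each of its nonzero ideals meets $k[S_X]$ nontrivially. Hence
$I\cap k[S']=0$, and \eqref{claim} forces $S'=S_X$. In degree $1$ this says that
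$X$ is the set of lattice points of $Q$. The vertices of $Q$ are rational, so
they have positive multiples in $S'=S_X$ and lie in $\conv(X)$. Therefore
$Q=\conv(X)$ is a lattice polytope with $k[Q]=k[S_X]$, and it is a base of $h$.
\end{proof}

\section{The structure of retractions}

From now on we assume, as we may, that $P\subset\RR^n$ has dimension $n$. We
recall some notions from \cite{BG1,BG2}.

A {\em lattice fibration} $(P,H,W)$ consists of an affine subspace $H$ and a
vector subspace $W$ of $\RR^n$ such that $\dim H+\dim W=n$ and
$\L_P\subset(\L_P\cap H)+W$. Projecting the lattice points to $H$ along $W$
defines a homomorphism $\rho_{(P,H,W)}:k[P]\to k[H\cap P]$. If $W=\RR w$ is a
line, the fibration is {\em segmental} and is written $(P,H,w)$.

A {\em toric automorphism} has the form $x^m\mapsto\chi(m)x^m$ for a homomorphism
$\chi:M\to k^*$. A nonzero vector $u\in M$ of degree $0$ is a {\em column vector}
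with {\em base facet} $F$ if $m+u\in P$ for all $m\in\L_P\setminus F$. It defines
the {\em elementary automorphisms}
$$
e_u^\lambda(x^m)=x^m(1+\lambda x^u)^{\het_u(m)},\qquad m\in S_P,\ \lambda\in k,
$$
where $\het_u(m)$ is the largest integer $j$ with $m+ju\in S_P$. For an
automorphism $\alpha$ we put $h^\alpha=\alpha\circ h\circ\alpha^{-1}$.

\begin{theorem}\label{main}
Let $k$ be a field, $P$ a lattice polytope and $h$ a retraction of $k[P]$ of
codimension $1$. Then $h$ has a base, and one of the following holds.
\begin{itemize}
\item[(a)] $h^\tau=\iota\circ\rho_{(P,H,w)}$, where $(P,H,w)$ is a lattice
segmental fibration, $\tau$ is a toric automorphism, and
$\iota:k[H\cap P]\to k[P]$ is a graded embedding.
\item[(b)] $h^\epsilon=\iota\circ\pi_F$, where $F$ is a facet, $\epsilon$ is a
product of elementary automorphisms with base facet $F$, and
$\iota:k[F]\to k[P]$ is a graded embedding.
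\end{itemize}
\end{theorem}

A base $Q$ lets us replace $h$ by the projection onto $k[Q]$ with the same
kernel. We compute this projection for the two possible positions of $Q$.

\begin{proposition}\label{interior}
Let $Q=H\cap P$ be a lattice polytope with affine hull $H$ that meets the
interior of $P$. Let $g:k[P]\to k[Q]$ be a graded homomorphism that is the
identity on $k[Q]$. Then $g=\rho_{(P,H,W)}\circ\tau$ for a lattice fibration
$(P,H,W)$ and a toric automorphism $\tau$.
\end{proposition}

\begin{proof}
By Lemma \ref{face}(a), every $x^m$, $m\in\L_P$, divides a term of $k[Q]$. Then
$g(x^m)$ divides the same term, so it is a monomial. Consequently
$$
g(x^m)=\chi(m)x^{r(m)},\qquad m\in S_P,
$$
for homomorphisms $\chi:M\to k^*$ and $r:M\to\gp(S_Q)$. The map $r$ preserves
degrees and is the identity on $\gp(S_Q)$. So $W=\RR\Ker(r)$ lies in degree $0$
and has dimension $n-\dim H$. For $m\in\L_P$ we have $r(m)\in\L_Q$ and
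$m-r(m)\in W$. Thus $(P,H,W)$ is a lattice fibration, and we take
$\tau(x^m)=\chi(m)x^m$.
\end{proof}

\begin{proposition}\label{facet}
Let $F$ be a facet of $P$, and let $g:k[P]\to k[F]$ be a graded homomorphism that
is the identity on $k[F]$. Then $g=\pi_F\circ\epsilon$ for a product $\epsilon$
of elementary automorphisms with base facet $F$.
\end{proposition}

\begin{proof}
If $\Ker(g)$ contains a term, then the proper face given by Lemma \ref{face}(b)
contains $F$. So it equals $F$, and $g=\pi_F$. Otherwise $g$ extends to a
homomorphism from $k[M]$ to the field of fractions of $k[M_F]$, where
$M_F=\gp(S_F)$. The extension is the identity on $k[M_F]$.

Let $\het:M\to\ZZ$ be the surjective homomorphism that vanishes on $\L_F$ and is
positive on $\L_P\setminus F$. Its kernel is $M_F$. Indeed, if $\het(m)=0$, then
$cm\in M_F$ for some integer $c>0$, and $g(x^m)^c=x^{cm}$. Since $k[M_F]$ is
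normal, $g(x^m)$ is a unit of $k[M_F]$. It is thus a monomial, whose exponent
must be $m$, and so $m\in M_F$.

It follows that the homomorphism $m\mapsto g(x^m)/x^m$ factors through $\het$. In
other words,
\begin{equation}\label{formula}
g(x^m)=x^mf^{\het(m)},\qquad m\in M,
\end{equation}
for a fixed $f\neq0$ in the field of fractions of $k[M]$. Taking
$m\in\L_P\setminus F$ shows that a positive power of $f$ lies in $k[M]$. By
normality $f\in k[M]$, say $f=\sum_u\lambda_ux^u$ with all $\lambda_u\ne0$.

For every $m\in\L_P\setminus F$, formula \eqref{formula} gives
$$
m+\het(m)\N(f)=\N(g(x^m))\subset F.
$$
So each exponent $u$ of $f$ has degree $0$ and $\het(u)=-1$. Moreover, $m+u$ lies
on the segment from $m$ to $m+\het(m)u$, hence in $P$. Thus $u$ is a column
vector with base facet $F$. We can add $u$ to an element of $S_P$ without leaving
$S_P$ exactly when its height is positive, so $\het_u=\het$ on $S_P$.

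Choose $z\in M$ with $\het(z)=1$. Then $k[P]$ lies in the polynomial ring
$k[M_F][x^z]$ over $k[M_F]$, and $e_u^{\lambda_u}$ is the restriction of the
translation $x^z\mapsto x^z+\lambda_ux^{z+u}$. The product $\epsilon$ of these
translations sends $x^z$ to $x^z(1+f)$. Therefore
$$
\epsilon(x^m)=x^m(1+f)^{\het(m)},\qquad m\in S_P.
$$
The map $\pi_F$ selects the part of height $0$, which is
$x^mf^{\het(m)}=g(x^m)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{base}, $h$ has a base $Q=H\cap P$, where $H$ is the affine hull
of $Q$. Since $\codim(h)=1$, we have $\dim H=n-1$. So $Q$ either meets the
interior of $P$ or is a facet.

Let $g:k[P]\to k[Q]$ be the projection along $\Ker(h)$, so that
$h=h|_{k[Q]}\circ g$. By Proposition \ref{interior} or \ref{facet},
$g=\gamma\circ\alpha$, where $(\gamma,\alpha)$ is $(\rho_{(P,H,w)},\tau)$ in the
first case and $(\pi_Q,\epsilon)$ in the second. Hence
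$$
h^\alpha=(\alpha\circ h|_{k[Q]})\circ\gamma,
$$
and $\iota=\alpha\circ h|_{k[Q]}$ is a graded embedding.
\end{proof}

\begin{remark}
The other positive results listed in the introduction of \cite{BG2} follow as
well. Theorem \ref{base} contains the theorems on retracts of dimension at most
$2$ and on tensor factors \cite[Theorems 2.2 and 3.1]{BG2}, the latter without
the normality hypothesis. Theorem \ref{main} contains \cite[Theorem 7.5]{BG2}
without the hypothesis on tori. Proposition \ref{interior} and the last step of
the proof above apply in any codimension and give \cite[Theorem 7.2]{BG2}. For
bases in the boundary, the restriction to codimension $1$ is necessary
\cite[Examples 5.2 and 5.3]{BG2}.
\end{remark}

\end{document}
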